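\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\grb}{\mathfrak{b}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\oth}{\overline{\theta}}
\newcommand{\teta}{\widetilde{\eta}}
\DeclareMathOperator{\tr}{tr}

\title[Character Ratios and the Eta Correspondence]
{On Character Ratios and the Eta Correspondence for Finite Dual Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

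\begin{document}

\begin{abstract}
In this paper, we show that for any finite symplectic/orthogonal dual pair, a non-zero
theta lift has exactly one constituent of least signed character ratio on transvections
or reflections. This extends the $\eta$-correspondence of Gurevich--Howe from the stable
range to all such dual pairs, and Pan's correspondence $\uth$ consists precisely of the
pairs of characters which select each other. The same holds for unitary dual pairs.
We also find all symplectic/orthogonal dual pairs for which $\uth$ agrees with Pan's
second correspondence $\oth$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $q$ be a power of an odd prime, and let $(G,G')$ be the dual pair formed, in either
order, by an orthogonal group $\rmO^\epsilon_k$ and a symplectic group $\Sp_{2n}$ over $\Fq$.
Here $\epsilon=\pm1$ is the type of the quadratic space if $k$ is even, and we put
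$\epsilon=0$ if $k$ is odd. Write $\cale(G)$ for the set of irreducible characters of $G$,
and $\omega$ for the Weil character of $G\times G'$. The Howe correspondence is the relation
\[
\Theta_{G,G'}=\{\,(\rho,\rho')\in\cale(G)\times\cale(G')\mid
\langle\omega,\rho\otimes\rho'\rangle\neq0\,\}.
\]
The set of characters related to $\rho$ is denoted by $\Theta_{G'}(\rho)$, and $\rho$
\emph{occurs} if this set is non-empty. The set usually has several elements, so one would
like a natural rule which selects one of them. See \cite{Aub} for a survey of this problem.

\subsection{}
Suppose that $(G,G')=(\rmO^\epsilon_k,\Sp_{2n})$ is in stable range, i.e., $k\leq n$.
Gurevich and Howe \cite{GH1} attach a \emph{rank} to each irreducible character of $G'$.
They prove that one element $\eta(\rho)$ of $\Theta_{G'}(\rho)$ has rank $k$ and that the
others have smaller rank.

For general $k,n$, Pan \cite{Pan} defines two one-to-one sub-relations $\uth$ and $\oth$ of
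$\Theta$ through Lusztig's parametrization. The first, which goes back to \cite{AKP}
(see also \cite{Epe}), inserts a part into a bi-partition. The second is built inductively
from constituents whose dimensions have the largest degree in $q$. The main theorem of
\cite{Pan} is
\begin{equation}\label{pan}
\uth_{G'}(\rho)=\oth_{G'}(\rho)=\eta(\rho)
\quad\text{for all $\rho\in\cale(\rmO^\epsilon_k)$, provided that $k\leq n$.}
\end{equation}

Outside the stable range one can use the \emph{tensor rank} of \cite{GH2} (see also
\cite{PanRank}). For $\rho'\in\cale(\Sp_{2n})$, this is the least dimension of a quadratic
space with whose isometry group $\rho'$ occurs. However, $\Theta_{G'}(\rho)$ need not
contain a character of tensor rank $k$, and it may contain several of maximal tensor rank
(cf.~Example~\ref{example}). More recently, Kriz \cite{Kri3} has decomposed $\omega$ for all
$k,n$ by means of extended eta and zeta correspondences. These are given by rules on Lusztig
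data and may take the value zero.

\subsection{}
We propose a rule which involves only character values and which applies to every character
that occurs. Let $R_G$ be the set of $g\in G$ such that $g-1$ has rank one. It consists of
the transvections if $G$ is symplectic, and of the reflections if $G$ is orthogonal.
For $\rho\in\cale(G)$ define
\begin{equation}\label{defc}
c(\rho)=\sum_{g\in R_G}\overline{\gamma(g)}\,\frac{\rho(g)}{\rho(1)},
\qquad\text{where }\gamma(g)=\frac{\omega(g)}{|\omega(g)|},
\end{equation}
and define $c$ on $\cale(G')$ in the same way. The number $c(\rho)$ is real, because the
terms for $g$ and $g^{-1}$ are conjugate. The weight $\gamma$ is $1$ on reflections.
On transvections it is a normalized Gauss sum, equal to $\epsilon$ if $k$ is even.
Our main result has no hypothesis on $k$, $n$ or the size of $q$
(cf.~Theorem~\ref{main}):

\begin{thmA}
Let $(G,G')$ be any symplectic/orthogonal dual pair.
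\begin{enumerate}
\item[(i)] If $\rho\in\cale(G)$ occurs, then $c$ attains its minimum on $\Theta_{G'}(\rho)$
at exactly one character $\teta_{G'}(\rho)$.
\item[(ii)] We have $\rho'=\uth_{G'}(\rho)$ if and only if $\rho'=\teta_{G'}(\rho)$ and
$\rho=\teta_G(\rho')$.
\item[(iii)] If all irreducible characters of $G$ occur, then $\teta_{G'}=\uth_{G'}$ is an
injection of $\cale(G)$ into $\cale(G')$. This is the case for
$(\rmO^\epsilon_k,\Sp_{2n})$ when $k+\sqrt{2k}\leq2n$.
\end{enumerate}
\end{thmA}

In stable range $\teta$ is $\eta$. So Theorem~A extends the equality $\uth=\eta$ in
\eqref{pan} to the whole range, and it describes $\uth$ without any choice of Lusztig
correspondence. It also turns the maximality of $\uth$, the second main result of
\cite{Pan}, into a uniqueness statement (cf.~Corollary~\ref{unique}).
The analogue of Theorem~A for unitary dual pairs is Theorem~\ref{unitary}.

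\subsection{}
The other equality in \eqref{pan} does not hold for all dual pairs. We determine its exact
range (cf.~Theorems~\ref{tensor} and \ref{range}):

\begin{thmB}
Let $(G,G')=(\rmO^\epsilon_k,\Sp_{2n})$ with $k,n$ arbitrary.
\begin{enumerate}
\item[(i)] If $\rho'\in\Theta_{G'}(\rho)$ has tensor rank $k$, then
$\rho'=\uth_{G'}(\rho)=\oth_{G'}(\rho)=\teta_{G'}(\rho)$.
\item[(ii)] The relations $\uth_{G,G'}$ and $\oth_{G,G'}$ are equal if and only if
\[
k\leq n+2,\quad\text{or}\quad k\geq4n-3+\epsilon,\quad\text{or}\quad
(G,G')=(\rmO^+_6,\Sp_6).
\]
\end{enumerate}
\end{thmB}

The case $k\leq n$ of (i) gives back \eqref{pan}. We also obtain a closed formula for $\oth$
in the larger range $k\leq\frac32n+2$, and show that this bound is sharp for the formula
(cf.~Proposition~\ref{closed} for the precise statement). We do not have a closed formula
for $\oth$ in general.

\subsection{}
The main tool is an identity of operators in the Weil representation
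(cf.~Proposition~\ref{casimir}), a finite analogue of the relation between the two Casimir
operators of a real dual pair. It expresses a combination of the class sums over $R_G$ and
$R_{G'}$ through a sum of projections which vanishes at first occurrence. We combine it with
the known description of $\Theta$, conjectured in \cite{AMR} and established in
\cite{PanUni,PanLus} and \cite{MQZ}.

Several ingredients come from earlier work. That the rank governs the character ratio at a
transvection is a guiding idea of \cite{GH1,GH2}. The projections attached to isotropic lines
are used in \cite{MG} and \cite{Kri1}. Li, Shan and Zhang \cite{LSZ} use the theta
correspondence to evaluate invariants defined by central elements, and our
Proposition~\ref{formula} is a computation of the same kind.

\subsection{}
The article is organized in the following way. Section~2 fixes the notation and states the
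results which we quote. In Section~3 we prove the operator identity and compute $c$ on all
irreducible characters. Theorem~A is proved in Section~4 and Theorem~B in Section~5.
The last section treats unitary dual pairs.

\section{Preliminaries}

\subsection{Bi-partitions}
A partition $\lambda=(\lambda_1,\lambda_2,\ldots)$ is always padded with infinitely many
zeros. We write $\|\lambda\|=\sum_i\lambda_i$ and $\lambda^-=(\lambda_2,\lambda_3,\ldots)$,
and $\lambda\cup t$ is the partition obtained by inserting a part $t\geq0$. The \emph{size}
of a bi-partition $\Sigma=(\lambda,\mu)$ is $\|\Sigma\|=\|\lambda\|+\|\mu\|$.

For $\tau\in\mathbb Z$, let $\Theta_\tau(\Sigma)$ be the set of $\Sigma'=(\lambda',\mu')$ of
size $\|\Sigma\|+\tau$ such that
\begin{equation}\label{inter}
\mu_i\leq\lambda'_i\leq\mu_{i-1}\quad\text{and}\quad
\lambda_{i+1}\leq\mu'_i\leq\lambda_i\qquad(i\geq1),
\end{equation}
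where $\mu_0=\infty$. Any integer sequences satisfying \eqref{inter} are partitions, so the
coordinates may be varied freely within these bounds as long as their sum is kept.
We have $\Sigma'\in\Theta_\tau(\Sigma)$ if and only if $\Sigma\in\Theta_{-\tau}(\Sigma')$.
Looking at the lower bounds, we see that
\begin{equation}\label{first}
\Theta_\tau(\lambda,\mu)\neq\emptyset\iff\tau\geq-\lambda_1,
\qquad\Theta_{-\lambda_1}(\lambda,\mu)=\{(\mu,\lambda^-)\}.
\end{equation}
For $\tau\geq0$ and $0\leq j\leq\lambda_1$ we put, as in \cite[\S4.1]{Pan},
\[
\theta_j(\lambda,\mu)=\bigl(\mu\cup(\tau+j),\ \lambda^-\cup(\lambda_1-j)\bigr)
\in\Theta_\tau(\lambda,\mu).
\]
In particular $\theta_0(\lambda,\mu)=(\mu\cup\tau,\lambda)$, and $\theta_0$ is injective.

\begin{lem}\label{pack}
Let $\nu,\xi$ be partitions with $\nu_i\leq\xi_i\leq\nu_{i-1}$ for all $i$, where
$\nu_0=\infty$. Suppose that there are no indices $i<h$ with $\xi_i>\nu_i$ and
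$\xi_h<\nu_{h-1}$. Then $\xi=\nu\cup(\|\xi\|-\|\nu\|)$.
\end{lem}
\begin{proof}
If $\xi\neq\nu$, let $i$ be the first index with $\xi_i>\nu_i$. Then $\xi_h=\nu_{h-1}$ for
all $h>i$, so $\xi=\nu\cup\xi_i$.
\end{proof}

\subsection{The Weil representation}\label{weil}
Let $G,G'$ be the isometry groups of $V,V'$, and let $\bbW=V\otimes V'$ with its symplectic
form. Fix a non-trivial additive character $\psi$ of $\Fq$. The Heisenberg representation
gives an irreducible family of unitary operators $T(z)$, $z\in\bbW$, on a space of dimension
$|\bbW|^{1/2}$, with $\tr T(z)=0$ for $z\neq0$. The Weil representation $\Omega$ of
$G\times G'$ acts unitarily on the same space, and
\[
T(z)T(z')=\psi(\tfrac12\langle z,z'\rangle)\,T(z+z'),\qquad
\Omega(g)T(z)\Omega(g)^{-1}=T(gz).
\]
We normalize $\Omega$ as in \cite{MQZ}: if $V$ is the quadratic space, then $\rmO(V)$ acts on
the Schr\"odinger model $\mathbb C[V^n]$ by permutations. This normalization differs from
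that of \cite{Ger} at most by the sign character of $\rmO(V)$, and it is the one which is
compatible with Witt series.

For an isotropic line $L\subset V$, the operator
\[
P_L=\frac1{|V'|}\sum_{z\in L\otimes V'}T(z)
\]
is an orthogonal projection commuting with $G'$. In the mixed model, $\Omega|_{G'}$ is the
tensor product of the Weil representation for $(L^\perp/L,V')$ with the permutation module
$\mathbb C[V']$, and $P_L$ projects the second factor onto the functions supported at $0$.
So \emph{the image of $P_L$ is, as a $G'$-module, the Weil representation for
$(L^\perp/L,V')$}. This holds whichever of $V,V'$ is the quadratic space. We put
\[
D_G=\sum_LP_L,
\]
the sum over all isotropic lines of $V$, and define $D_{G'}$ similarly.

Now let $V$ be the quadratic space. A reflection has positive trace on $\mathbb C[V^n]$, so
its weight in \eqref{defc} is $1$. A transvection $t$ acts on a suitable Schr\"odinger model
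as multiplication by $\psi(b(x_1,x_1))$, where $b\in\Fq^\times$ does not depend on $V$. Hence
\[
\gamma(t)=q^{-k/2}\sum_{x\in V}\psi(b(x,x)).
\]
This Gauss sum depends only on the Witt series of $V$, and it equals $\epsilon$ if $k$ is
even. It changes sign when we pass to the other Witt series with the same parity of
dimension. In particular, $c(\rho)$ depends on the other member of the dual pair only
through its Witt series.

\subsection{Theta correspondence}\label{theta}
The next proposition is \cite[Theorem 1.4]{MQZ}, which also covers unitary dual pairs.
It follows as well from the results of \cite{PanUni,PanLus} recalled in
\cite[\S3.3, \S6.1]{Pan}, with Lusztig correspondences chosen compatibly along the Witt
series (cf.~\cite{PanAmb}).

\begin{prop}[Pan, Ma--Qiu--Zou]\label{known}
Let $G$ and $G'$ run over two fixed Witt series. Their irreducible characters can be
labelled bijectively as $\rho_\grb(\Sigma)$ and $\rho'_\grb(\Sigma)$ respectively, where
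$\grb$ runs over a common index set and $\Sigma$ over all bi-partitions, so that:
\begin{enumerate}
\item[(i)] the split rank of the group of $\rho_\grb(\Sigma)$, minus $\|\Sigma\|$, depends
only on $\grb$, and similarly for $\rho'_\grb(\Sigma)$;
\item[(ii)] $\rho_\grb(\Sigma)$ and $\rho'_{\grb'}(\Sigma')$ are related by $\Theta$ if and
only if $\grb=\grb'$ and \eqref{inter} holds.
\end{enumerate}
\end{prop}

We call $\grb$ a \emph{component}. For a given dual pair, the characters of $G$ and $G'$ in
$\grb$ are labelled by the bi-partitions of certain integers $N$ and $N'$ (a negative value
means that there are none). We always write $\tau=N'-N$, so that $\Theta_{G'}$ is given on
$\grb$ by $\Theta_\tau$.

Here is the dictionary with \cite{Pan}. The Lusztig correspondence sends $\rho$ to a
unipotent character $\rho^{(1)}\otimes\rho^{(2)}\otimes\rho^{(3)}$ of a group
$G^{(1)}\times G^{(2)}\times G^{(3)}$. The first two factors are unchanged under $\Theta$,
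and $(G^{(3)},G'^{(3)})$ is a dual pair of a symplectic group and an even orthogonal group.
Take the symbols of $\rho^{(3)}$ and $\rho'^{(3)}$, and \emph{transpose both of them if that
even orthogonal group is non-split}. This turns all definitions of \cite{Pan} for the
non-split case into those for the split case. Then $\Sigma,\Sigma'$ are the bi-partitions of
the two symbols, and their defects satisfy
\[
\delta+\delta'=1.
\]
The index $\grb$ records $\delta$ and the data belonging to the first two factors.

Let $m$ be the rank of $G^{(1)}\times G^{(2)}$. A symbol of defect $\delta$ has rank
$\|\Sigma\|+\lfloor\delta^2/4\rfloor$. So for $(G,G')=(\rmO^\epsilon_k,\Sp_{2n})$, where
$\delta\equiv k\pmod2$, we have
\begin{equation}\label{sizes}
N=\Bigl\lfloor\frac k2\Bigr\rfloor-\Bigl\lfloor\frac{\delta^2}4\Bigr\rfloor-m,\qquad
N'=n-\Bigl\lfloor\frac{\delta'^2}4\Bigr\rfloor-m,\qquad
\tau=n-\frac{k-\delta}2.
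\end{equation}
If $k$ is odd, every odd $\delta$ appears with $m=0$; the two classes modulo $4$ correspond
to the two extensions of a character from $\mathrm{SO}_k$ to $\rmO_k$. If $k$ is even,
$m=0$ means that the characters are unipotent, so $\delta$ appears with $m=0$ exactly when
$(-1)^{\delta/2}=\epsilon$. The other even $\delta$ appear with $m=1$ and $G^{(1)}=\rmU_1$.

Finally, put
\[
e(\rmO^\epsilon_k,\Sp_{2n})=n-\frac k2,\qquad e(\Sp_{2n},\rmO^\epsilon_k)=\frac{k-1}2-n.
\]
By \eqref{sizes}, for either order of the two groups we have
\begin{equation}\label{etau}
e(G,G')=\tau-\delta/2,
\end{equation}
where $\delta$ is the defect on the side of $G$.

\subsection{The correspondences $\uth$ and $\oth$}\label{defs}
We recall the definitions from \cite[\S4.3, \S6.1]{Pan}. They are made on each component
with $\tau\geq0$, and extended to $\tau<0$ by symmetry. First, $\uth=\theta_0$.

The \emph{order} of $\Sigma'$ is the degree in $q$ of the dimension of the corresponding
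unipotent character of $G'^{(3)}$. List the bi-partitions $(\lambda,\mu)$ of a given size by
increasing $\|\lambda\|$, breaking ties lexicographically, first in $\lambda$ and then in
$\mu$. Remove from $\Theta_\tau(\Sigma)$ the images under $\oth$ of all bi-partitions which
precede $\Sigma$. Then $\oth(\Sigma)$ is the earliest element of maximal order in the
remaining set, which is never empty. It is shown in \cite[\S5.1]{Pan} that $\oth=\uth$ when
$\tau=0$.

\section{Character Ratios and Theta Correspondence}

\subsection{An identity in the Weil representation}
We begin with a classical expansion (cf.~\cite{How}), and include its short proof.

\begin{lem}\label{weyl}
Let $g\in G\times G'$ and $I=(g-1)\bbW$. For $z\in I$ choose $y_z$ with $gy_z-y_z=z$.
Then $\omega(g)\neq0$ and
\[
\overline{\gamma(g)}\,\Omega(g)
=|I|^{-1/2}\sum_{z\in I}\psi(-\tfrac12\langle z,y_z\rangle)\,T(z).
\]
\end{lem}
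\begin{proof}
The kernel of $g-1$ is orthogonal to $I$, so $\langle z,y_z\rangle$ depends only on $z$.
By Schur's lemma, $\sum_{y\in\bbW}T(y)AT(-y)=|\bbW|^{1/2}\tr(A)$ for every operator $A$.
Take $A=\Omega(g)^{-1}$ and multiply on the left by $\Omega(g)$:
\[
|\bbW|^{1/2}\,\overline{\omega(g)}\,\Omega(g)=\sum_{y\in\bbW}T(gy)T(-y)
=\frac{|\bbW|}{|I|}\sum_{z\in I}\psi(-\tfrac12\langle z,y_z\rangle)\,T(z).
\]
Taking traces gives $|\omega(g)|^2=|\bbW|/|I|$, and the formula follows.
\end{proof}

The operator $C_G=\sum_{g\in R_G}\overline{\gamma(g)}\,\Omega(g)$ acts on the $\rho$-isotypic
subspace by the scalar $c(\rho)$. It is convenient to rescale. Define
\[
\kappa(\rho)=\begin{cases}
q^{-n}\bigl(c(\rho)+\epsilon\bigr), & \text{if $\rho\in\cale(\Sp_{2n})$};\\
q^{-(k-1)/2}\,c(\rho), & \text{if $\rho\in\cale(\rmO^\epsilon_k)$},
\end{cases}
\]
and let $K_G$ be the operator obtained from $C_G$ in the same way. On the characters of one
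group, minimizing $c$ is the same as minimizing $\kappa$.

\begin{prop}\label{casimir}
For any symplectic/orthogonal dual pair $(G,G')$, in either order,
\[
K_{G'}+q^{-1/2}K_G=q^{e(G,G')}\bigl(1+(q-1)D_G\bigr).
\]
\end{prop}
\begin{proof}
In this proof $V$ is the quadratic space and $V'$ is the symplectic space. Let $\ell_0$ and
$\ell_1$ be the numbers of isotropic and anisotropic lines in $V$. The usual count of the
zeros of a quadratic form gives
\begin{equation}\label{lines}
\ell_1=q^{k-1}-\epsilon q^{k/2-1},\qquad 1+(q-1)\ell_0=\ell_1+\epsilon q^{k/2}.
\end{equation}
Let $S_0$ (resp.~$S_1$) be the sum of $T(z)$ over the non-zero pure tensors $z=x\otimes w$
with $x$ isotropic (resp.~anisotropic), each $z$ being counted once. By definition,
\begin{equation}\label{DD}
q^{2n}D_{\rmO}=\ell_0+S_0,\qquad q^kD_{\Sp}=\frac{q^{2n}-1}{q-1}+S_0+S_1.
\end{equation}

For the reflection along an anisotropic vector $x$, we have $I=x\otimes V'$ and
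$y_z=-z/2$ in Lemma~\ref{weyl}. Summing over the anisotropic lines, we get
\begin{equation}\label{CO}
q^nC_{\rmO}=\ell_1+S_1.
\end{equation}

Choose a generator $w$ of each line of $V'$, and $w^*$ with $\langle w,w^*\rangle=1$. Every
transvection is uniquely of the form $t\colon u\mapsto u+a\langle w,u\rangle w$ with
$a\in\Fq^\times$. Here $I=V\otimes w$, and for $z=x\otimes w$ we can take
$y_z=a^{-1}x\otimes w^*$. Thus
\[
\overline{\gamma(t)}\,\Omega(t)
=q^{-k/2}\sum_{x\in V}\psi\Bigl(-\frac{(x,x)}{2a}\Bigr)T(x\otimes w).
\]
The sum of $\psi(-(x,x)/2a)$ over $a$ is $q-1$ if $(x,x)=0$, and is $-1$ otherwise. Hence
\begin{equation}\label{CSp}
q^{k/2}C_{\Sp}=q^{2n}-1+(q-1)S_0-S_1.
\end{equation}
Eliminating $S_0,S_1$ from \eqref{DD}--\eqref{CSp} and using \eqref{lines}, we obtain
\begin{align*}
q^{k/2}(C_{\Sp}+\epsilon)+q^nC_{\rmO}&=q^{2n}\bigl(1+(q-1)D_{\rmO}\bigr),\\
q^{k/2}(C_{\Sp}+\epsilon)+q^{n+1}C_{\rmO}&=q^k\bigl(1+(q-1)D_{\Sp}\bigr).
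\end{align*}
Now divide the first equation by $q^{n+k/2}$ and the second by $q^{n+(k+1)/2}$.
\end{proof}

\begin{cor}\label{ineq}
If $(\rho,\rho')\in\Theta_{G,G'}$, then
$\kappa(\rho')+q^{-1/2}\kappa(\rho)\geq q^{e(G,G')}$. Equality holds if $\rho'$ does not
occur with any smaller group in the Witt series of $G$.
\end{cor}
\begin{proof}
The operator $D_G$ is a sum of orthogonal projections, so it is positive semi-definite.
Under the last hypothesis $\rho'$ does not appear in the image of any $P_L$, by
Subsection~\ref{weil}. Then $D_G$ vanishes on the $\rho'$-isotypic subspace.
\end{proof}

\subsection{A formula for the character ratios}

\begin{prop}\label{formula}
We have $\kappa(\rho_\grb(\Sigma))=F_\delta(\Sigma)$ and
$\kappa(\rho'_\grb(\Sigma))=F_{\delta'}(\Sigma)$, where
\[
F_\delta(\lambda,\mu)
=\sum_{i\geq1}\bigl(q^{\lambda_i-i+(1+\delta)/2}-q^{\mu_i-i+(1-\delta)/2}\bigr).
\]
\end{prop}
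\begin{proof}
By \eqref{first}, the character $\rho_\grb(\lambda,\mu)$ is paired with
$\rho'_\grb(\mu,\lambda^-)$ at its first occurrence. For the two groups concerned,
\eqref{etau} gives $e(G',G)=\lambda_1-\delta'/2$. So Corollary~\ref{ineq}, applied to
$(G',G)$, says that
\[
\kappa(\rho_\grb(\lambda,\mu))+q^{-1/2}\kappa(\rho'_\grb(\mu,\lambda^-))
=q^{\lambda_1+(\delta-1)/2}.
\]
On the other hand, since $\delta'=1-\delta$, all terms but one cancel in
\[
F_\delta(\lambda,\mu)+q^{-1/2}F_{\delta'}(\mu,\lambda^-)=q^{\lambda_1+(\delta-1)/2}.
\]
The same two equations hold with the two Witt series interchanged. Therefore the differences
$\Delta=\kappa\circ\rho_\grb-F_\delta$ and $\Delta'=\kappa\circ\rho'_\grb-F_{\delta'}$ satisfy
\[
\Delta(\lambda,\mu)=-q^{-1/2}\Delta'(\mu,\lambda^-)=q^{-1}\Delta(\lambda^-,\mu^-).
\]
For the empty bi-partition this forces $\Delta(\emptyset,\emptyset)=0$. Then $\Delta=0$ by
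induction on the size, and $\Delta'=0$ by symmetry.
\end{proof}

\begin{exam}
Let $G=\Sp_{2n}$ and $\epsilon=1$. The mean of $\rho(t)/\rho(1)$ over all transvections is
$(q^n\kappa(\rho)-1)/(q^{2n}-1)$. For the trivial character,
$F_1((n),\emptyset)=q^n$ and the mean is $1$. For the Steinberg character of $\Sp_2$,
$F_1(\emptyset,(1))=q^{-1}$ and the mean is $0$. For the cuspidal unipotent character of
$\Sp_4$, $F_{-3}(\emptyset,\emptyset)=-(q+1+q^{-1})$ and the mean is $-1/(q-1)$.
\end{exam}

\section{Eta Correspondence for General Dual Pairs}

\subsection{The constituent of least character ratio}

\begin{lem}\label{min}
Let $Q>1$ and $A,B>0$, and put
$F(\lambda,\mu)=\sum_{i\geq1}(AQ^{\lambda_i-i}-BQ^{\mu_i-i})$.
\begin{enumerate}
\item[(i)] On each non-empty set $\Theta_\tau(\Sigma)$, the function $F$ has a unique
minimizer.
\item[(ii)] If $\tau\geq0$, the minimizer on $\Theta_\tau(\Sigma)$ is $\theta_0(\Sigma)$,
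and the minimizer on $\Theta_{-\tau}(\theta_0(\Sigma))$ is $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\Sigma=(\lambda,\mu)$, and let $(\lambda',\mu')$ be a minimizer on the finite set
$\Theta_\tau(\Sigma)$. None of the following situations is possible, because in each of them
the indicated change preserves \eqref{inter} and decreases $F$.
\begin{enumerate}
\item[(a)] $\lambda'_i>\mu_i$ and $\mu'_h<\lambda_h$ for some $i,h$. Lower $\lambda'_i$ and
raise $\mu'_h$ by one. Both steps decrease $F$.
\item[(b)] $\lambda'_i>\mu_i$ and $\lambda'_h<\mu_{h-1}$ for some $i<h$. Lower $\lambda'_i$
and raise $\lambda'_h$ by one. Since $\lambda'_h<\lambda'_i$, the change of $F$ is
$A(Q-1)(Q^{\lambda'_h-h}-Q^{\lambda'_i-1-i})<0$.
\item[(c)] $\mu'_i<\lambda_i$ and $\mu'_h>\lambda_{h+1}$ for some $i<h$. Raise $\mu'_i$ and
lower $\mu'_h$ by one. The change of $F$ is $-B(Q-1)(Q^{\mu'_i-i}-Q^{\mu'_h-1-h})<0$.
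\end{enumerate}
The non-negative integers $\|\lambda'\|-\|\mu\|$ and $\|\lambda\|-\|\mu'\|$ have difference
$\tau$, and one of them is zero by (a).

Suppose that $\tau\geq0$. Then $\mu'=\lambda$, and $\lambda'=\mu\cup\tau$ by (b) and
Lemma~\ref{pack}. So the minimizer is $\theta_0(\Sigma)$.

Suppose that $\tau=-t<0$. Then $\lambda'=\mu$. Let $i$ be the first index with
$\mu'_i<\lambda_i$. By (c) we have $\mu'_h=\lambda_{h+1}$ for $h>i$, hence
\begin{equation}\label{down}
\mu'=(\lambda_1,\ldots,\lambda_{i-1},\ \lambda_i+\lambda_{i+1}-t,\ \lambda_{i+2},\ldots).
\end{equation}
The condition $\lambda_{i+1}\leq\mu'_i<\lambda_i$ reads $\lambda_{i+1}<t\leq\lambda_i$, which
determines $i$. This proves (i).

If $t$ is a part of $\lambda$, then $\lambda_i=t$, and \eqref{down} is $\lambda$ with this
part deleted. Applied to $(\mu\cup\tau,\lambda)$ in place of $\Sigma$, this proves the last
assertion of (ii) for $\tau>0$. For $\tau=0$ it holds because $\theta_0$ just interchanges
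the two partitions.
\end{proof}

\begin{thm}\label{main}
Let $(G,G')$ be a symplectic/orthogonal dual pair.
\begin{enumerate}
\item[(i)] If $\Theta_{G'}(\rho)\neq\emptyset$, then $c$ has a unique minimizer
$\teta_{G'}(\rho)$ on $\Theta_{G'}(\rho)$.
\item[(ii)] $\uth_{G,G'}=\{\,(\rho,\rho')\in\Theta_{G,G'}\mid
\rho'=\teta_{G'}(\rho),\ \rho=\teta_G(\rho')\,\}$.
\item[(iii)] If every $\rho\in\cale(G)$ occurs, then $\teta_{G'}=\uth_{G'}$ is an injection
of $\cale(G)$ into $\cale(G')$.
\end{enumerate}
The hypothesis of {\rm(iii)} holds for $(\rmO^\epsilon_k,\Sp_{2n})$ if $k+\sqrt{2k}\leq2n$.
\end{thm}
\begin{proof}
By Proposition~\ref{formula}, on either side of a component $\kappa$ is a function of the
form considered in Lemma~\ref{min}. So (i) follows from Lemma~\ref{min}(i). Both sides of
(ii) are symmetric in $G$ and $G'$, so we may work in a component with $\tau\geq0$. There
$\uth=\theta_0$, and (ii) is Lemma~\ref{min}(ii).

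By \eqref{first}, all characters of $G$ in a component with $N\geq0$ occur if and only if
$\tau\geq0$; for the necessity consider $\Sigma=(\emptyset,(N))$. So under the hypothesis
of (iii), the injective map $\uth_{G'}$ is defined on all of $\cale(G)$, and it equals
$\teta_{G'}$ by (ii). Finally, in \eqref{sizes} the inequality $N\geq0$ implies
$\delta^2\leq2k$, and then $2\tau\geq2n-k-\sqrt{2k}$.
\end{proof}

\begin{rem}
The character $\omega$ is multiplicity-free by \cite[Theorem 1.4]{MQZ}. So
Proposition~\ref{casimir} gives a construction of $\rho\otimes\teta_{G'}(\rho)$: it is the
lowest eigenspace of $D_G$ on the $\rho$-isotypic subspace of the Weil representation.
\end{rem}

\begin{exam}\label{example}
Consider $(\rmO^+_6,\Sp_8)$ and the unipotent character $\rho$ with $\delta=0$ and
$\Sigma=(\emptyset,(2,1))$. Then $\tau=1$, and $\Theta_{G'}(\rho)$ consists of three
characters $(\lambda',\emptyset)$:
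\[
\begin{array}{c|ccc}
\lambda' & (3,1) & (2,2) & (2,1,1)\\ \hline
\text{first occurrence} & \rmO^+_2 & \rmO^+_4 & \rmO^+_4\\
\kappa & q^3+1-q^{-1} & q^2+q-q^{-1} & q^2+1-q^{-2}
\end{array}
\]
These first occurrences are in stable range, so the last two characters both have rank $4$
and tensor rank $4$. The character ratio separates them, and it selects
$((2,1,1),\emptyset)=\theta_0(\Sigma)$.
\end{exam}

\subsection{Uniqueness of $\uth$}
A subset $\vartheta\subseteq\Theta_{G,G'}$ is \emph{one-to-one} if each character of $G$ or
$G'$ belongs to at most one of its pairs. In the language of \cite{GS}, we call $\vartheta$
a \emph{stable matching} if, in addition, for each
$(\rho,\rho')\in\Theta_{G,G'}\smallsetminus\vartheta$ there is a pair
$(\rho,\sigma')\in\vartheta$ with $c(\sigma')\leq c(\rho')$ or a pair
$(\sigma,\rho')\in\vartheta$ with $c(\sigma)\leq c(\rho)$.

\begin{cor}\label{unique}
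The relation $\uth_{G,G'}$ is the only stable matching in $\Theta_{G,G'}$. No one-to-one
subset of $\Theta_{G,G'}$ has more elements than $\uth_{G,G'}$.
\end{cor}
\begin{proof}
In each component, $\uth$ pairs every character on the smaller side with its image under
$\teta$. So $\uth_{G,G'}$ is stable and has the largest possible cardinality. A stable
matching must contain every pair of $\uth_{G,G'}$, by Theorem~\ref{main}(i),(ii), and
therefore equals $\uth_{G,G'}$.
\end{proof}

\section{Comparison of the Two One-to-one Correspondences}

\subsection{Elements of maximal order}
Fix a component with $N\geq0$ and $\tau\geq0$. The two lemmas below are essentially
contained in \cite[\S2.3, \S4.2]{Pan}; we prove them in the form which we need.

Represent all $\Sigma'=(\lambda',\mu')$ of size $N'$ by symbols of defect $1-\delta$ with the
same number of entries. Up to a common shift, the entries are $\lambda'_i-i+1$ in the first
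row and $\mu'_i-i+\delta$ in the second. By Lusztig's degree formula
\cite[Theorem 8.2]{Lus}, the order of $\Sigma'$ is a constant plus
\begin{equation}\label{order}
\sum_{\{z,z'\}}\max(z,z')-\sum_zz(z+1),
\end{equation}
where the sums run over the unordered pairs of entries and over the entries.

\begin{lem}\label{move}
Suppose that one symbol is obtained from another by replacing an entry $a$ by $a+1$ and a
second entry $b$ by $b-1$. Then the order decreases if $b\leq a$, is unchanged if $b=a+1$,
and increases if $b\geq a+2$.
\end{lem}
\begin{proof}
Let $b\leq a$. The second sum in \eqref{order} grows by $2(a-b)+2$. The first sum grows by
one plus the number of other entries in $[b,a]$. This number is at most $2(a-b)$, as no
value appears more than twice. So the order decreases. The case $b\geq a+2$ follows by
reversing the move. If $b=a+1$, the multiset of entries does not change.
\end{proof}

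For $\Sigma=(\lambda,\mu)$ put
\[
\alpha_j=\tau+j-\#\{i\mid\mu_i>\tau+j\},\qquad
\beta_j=\lambda_1-j+\delta-\#\{i\mid\lambda_i\geq\lambda_1-j\}
\]
for $0\leq j\leq\lambda_1$, so that $\beta_{\lambda_1}=-\infty$. Define
\begin{equation}\label{thetamax}
\theta_{\max}(\Sigma)=\theta_{j_0}(\Sigma),\qquad
j_0=\min\{\,j\mid\beta_j\leq\alpha_j+1\,\}.
\end{equation}
Since $\beta_0\leq\lambda_1+\delta-1$, we have
\begin{equation}\label{jzero}
\lambda_1+\#\{i\mid\mu_i>\tau\}+\delta\leq\tau+2
\ \Longrightarrow\ \theta_{\max}(\Sigma)=\theta_0(\Sigma).
\end{equation}

\begin{lem}\label{max}
The earliest element of maximal order in $\Theta_\tau(\Sigma)$ is $\theta_{\max}(\Sigma)$.
Consequently, $\oth=\theta_{\max}$ on the component if and only if $\theta_{\max}$ is
injective on it.
\end{lem}
\begin{proof}
Let $(\lambda',\mu')$ have maximal order. If $i<h$, $\lambda'_i>\mu_i$ and
$\lambda'_h<\mu_{h-1}$, then the $i$-th entry of the first row exceeds the $h$-th by at least
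$2$. By Lemma~\ref{move}, lowering $\lambda'_i$ and raising $\lambda'_h$ would increase the
order. So Lemma~\ref{pack} applies to $\lambda'$ with $\nu=\mu$. For the same reason it
applies to $\mu'$ with $\nu=\lambda^-$. Hence $(\lambda',\mu')=\theta_j(\Sigma)$ for some $j$.

In passing from $\theta_j(\Sigma)$ to $\theta_{j+1}(\Sigma)$, the entry $\alpha_j$ is raised
and the entry $\beta_j$ is lowered. The difference $\beta_j-\alpha_j$ is strictly decreasing
in $j$. By Lemma~\ref{move}, the order increases strictly up to $j=j_0$ and does not increase
afterwards. As $\theta_j(\Sigma)$ precedes $\theta_{j+1}(\Sigma)$, the first assertion
follows. The second follows from the inductive definition of $\oth$.
\end{proof}

\subsection{Characters of tensor rank $k$}
That first occurrences are realized by $\uth$ was shown in \cite[\S6.3]{Pan}. The new points
in the next theorem are the equalities with $\oth$ and $\teta$.

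\begin{thm}\label{tensor}
Let $(G,G')=(\rmO^\epsilon_k,\Sp_{2n})$, and suppose that $\rho'\in\Theta_{G'}(\rho)$ has
tensor rank $k$. Then $\rho'=\uth_{G'}(\rho)=\oth_{G'}(\rho)=\teta_{G'}(\rho)$.
\end{thm}
\begin{proof}
Let $\Sigma=(\lambda,\mu)$ and $\Sigma'=(\lambda',\mu')$ be the labels of $\rho$ and $\rho'$.
Since $\rho'$ first occurs with $G$, \eqref{first} gives $\tau=\lambda'_1$,
$\Sigma=(\mu',(\lambda')^-)$ and $\Theta_G(\rho')=\{\rho\}$. Thus $\mu_1\leq\tau$ and
$\Sigma'=\theta_0(\Sigma)$, so $\rho'=\uth_{G'}(\rho)=\teta_{G'}(\rho)$. Moreover $\Sigma'$
is not the image under $\oth$ of any predecessor of $\Sigma$. By \eqref{jzero} and
Lemma~\ref{max}, it remains to show that $\lambda_1+\delta\leq\tau+2$.

Put $e=n-k/2=\tau-\delta/2$. In $\kappa(\rho')=F_{\delta'}(\Sigma')$ the $i$-th positive term
is at most $q^{e+1-i}$, and the first negative term is $-q^{\lambda_1-1+\delta/2}$.
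As $q\geq3$, we get
\begin{equation}\label{bound}
\kappa(\rho')<\tfrac32q^e-q^{\lambda_1-1+\delta/2}.
\end{equation}
Now pass to the other Witt series of quadratic spaces with the same parity of dimension.
By Subsection~\ref{weil}, this replaces $\kappa(\rho')$ by $-\kappa(\rho')$. In that series
$\rho'$ first occurs in some dimension $k'\geq k$, so the same estimate of the positive terms
gives $-\kappa(\rho')<\frac32q^{n-k'/2}\leq\frac32q^e$. Adding this to \eqref{bound}, we find
$q^{\lambda_1-1+\delta/2}<3q^e\leq q^{e+1}$. Hence $\lambda_1+\delta<\tau+2$.
\end{proof}

If $k\leq n$, the character $\eta(\rho)$ has rank $k$, while a character occurring with a
quadratic space of dimension $k'<k$ has rank at most $k'$. So $\eta(\rho)$ has tensor
rank $k$. Theorem~\ref{tensor} then gives \eqref{pan} and shows that $\teta_{G'}=\eta$.

\subsection{The exact range of coincidence}

\begin{lem}\label{crit}
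On a component with $N\geq0$ and $\tau\geq0$, the maps $\uth$ and $\oth$ differ if and only
if $N\geq1$ and $1\leq\tau\leq N+\delta-3$.
\end{lem}
\begin{proof}
The case $\tau=0$ was recalled in Subsection~\ref{defs}. If $N=0$, then $j_0=0$. If
$\tau\geq N+\delta-2$, then \eqref{jzero} applies to every $\Sigma$. In both cases
$\theta_{\max}=\theta_0$ is injective, so $\oth=\theta_0$ by Lemma~\ref{max}.

Conversely, let $N\geq1$ and $1\leq\tau\leq N+\delta-3$, and assume that $\oth=\theta_0$ on
the component. For $\Sigma=((N),\emptyset)$ we have
$\beta_0=N+\delta-1\geq\tau+2=\alpha_0+2$. So $\theta_1(\Sigma)=((\tau+1),(N-1))$ has larger
order than $\theta_0(\Sigma)$. Its first partition has no part equal to $\tau$, so it is not
in the image of $\theta_0$. It has therefore not been removed when $\oth(\Sigma)$ is chosen,
and $\oth(\Sigma)\neq\theta_0(\Sigma)$. This is a contradiction.
\end{proof}

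\begin{thm}\label{range}
For $(G,G')=(\rmO^\epsilon_k,\Sp_{2n})$, we have $\uth_{G,G'}=\oth_{G,G'}$ if and only if
$k\leq n+2$, or $k\geq4n-3+\epsilon$, or $(G,G')=(\rmO^+_6,\Sp_6)$.
\end{thm}
\begin{proof}
Put $(x,y)=(k/2,n)$ if $k$ is even, and $(x,y)=(n,(k-1)/2)$ if $k$ is odd. In any component,
the defect is an even number $2d$ for the group of rank $x$, and is $1-2d$ for the group of
rank $y$. By \eqref{sizes} the corresponding sizes are $x-d^2-m$ and $y-d^2+d-m$. Call
$(d,m)$ \emph{admissible} if it comes from a component. By Subsection~\ref{theta}, $(d,0)$ is
admissible exactly when $\epsilon\in\{0,(-1)^d\}$, and otherwise $(d,1)$ is admissible.

Apply Lemma~\ref{crit} in both directions. The two relations differ if and only if some
admissible $(d,m)$ satisfies one of the following:
\begin{align}
x&\geq d^2+m+1, & x-d+1&\leq y\leq2x-d^2+d-m-3;\label{caseA}\\
y&\geq d^2-d+m+1, & y+d+1&\leq x\leq2y-d^2-m-2.\label{caseB}
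\end{align}
From \eqref{caseA} we get $2y-2\geq2x-2d\geq x+(d-1)^2+m$. From \eqref{caseB} we get
$2x-3\geq2y+2d-1\geq y+d^2+d+m$. So each of them implies $y\leq2x-3$ and $x\leq2y-2$.
Suppose that $x=2y-2$. Then \eqref{caseA} would force $d=1$ and $x=y=2$, contrary to
$y\leq2x-3$, while \eqref{caseB} forces $(d,m)=(0,0)$ and hence $\epsilon\neq-1$.
Thus the relations can differ only if
\begin{equation}\label{nec}
y\leq2x-3,\qquad x\leq2y-2,\qquad\text{and }x\leq2y-3\text{ if }\epsilon=-1.
\end{equation}

Conversely, assume \eqref{nec}. Then $x,y\geq3$.
\begin{itemize}
\item If $x>y$, then \eqref{caseB} holds with $(d,m)=(0,0)$ for $\epsilon\neq-1$, and with
$(0,1)$ for $\epsilon=-1$.
\item If $x<y$, then \eqref{caseA} holds with $(0,0)$ for $\epsilon\neq-1$, and with $(1,0)$
for $\epsilon=-1$.
\item If $x=y$, then \eqref{caseA} holds with $(1,0)$ for $\epsilon\neq1$, and with $(1,1)$
for $\epsilon=1$ and $x\geq4$.
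\end{itemize}
There remains the case $x=y=3$, $\epsilon=1$, which is $(\rmO^+_6,\Sp_6)$. Here
\eqref{caseA} forces $(d,m)=(1,0)$ and \eqref{caseB} forces $(d,m)=(-1,0)$. Neither is
admissible, so the relations are equal.

Finally, for each value of $\epsilon$, condition \eqref{nec} is equivalent to
$n+2<k<4n-3+\epsilon$.
\end{proof}

For instance, the relations differ for $(\rmO^+_8,\Sp_{10})$, in agreement with the table in
\cite[\S4.3]{Pan}.

\subsection{A closed formula for $\oth$}
Beyond the range of Theorem~\ref{range}, the inductive definition of $\oth$ can still be
replaced for a while by the formula \eqref{thetamax}.

\begin{prop}\label{closed}
\begin{enumerate}
\item[(i)] If $\tau\geq1$ and $N\leq3\tau+4-2\delta$, then $\oth=\theta_{\max}$ on the
component.
\item[(ii)] Let $(G,G')=(\rmO^\epsilon_k,\Sp_{2n})$ with $k<2n$. Then $\oth=\theta_{\max}$ on
all components with $\tau\geq1$ if and only if $2k\leq3n+4$.
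\end{enumerate}
\end{prop}
\begin{proof}
(i) By Lemma~\ref{max} we must show that $\theta_{\max}$ is injective. Let
$\Sigma'=(\lambda',\mu')=\theta_{\max}(\Sigma)$, and put $u=\tau+j_0$, $v=\lambda_1-j_0$.
Then $\Sigma$ can be recovered from $\Sigma'$ and $(u,v)$, and $u=\tau$ implies $v=\mu'_1$.
Consider the intervals of entries
\[
I(u)=\{\lambda'_i-i+1\mid\lambda'_i=u\},\qquad J(v)=\{\mu'_i-i+\delta\mid\mu'_i=v\},
\]
where $\min J(0)=-\infty$. Two entries of one row which come from parts of different sizes
differ by at least $2$. We have $\alpha_{j_0}=\max I(u)$ and $\beta_{j_0}=\min J(v)$.
If $u>\tau$, then also $\alpha_{j_0-1}=\min I(u)-1$ and $\beta_{j_0-1}=\max J(v)+1$.
So the definition of $j_0$ gives
\begin{equation}\label{touch}
\min J(v)\leq\max I(u)+1,\qquad\text{and}\quad\min I(u)\leq\max J(v)\ \text{ if }u>\tau.
\end{equation}
Let $a=\#\{i\mid\lambda'_i\geq u\}$ and $b=\#\{i\mid\mu'_i>v\}$. For $u>\tau$ the second
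inequality implies $v\geq\tau+3-\delta-a+b$, hence
\begin{equation}\label{est}
au+2v\geq a(\tau-1)+2\tau+6-2\delta+2b.
\end{equation}

Suppose that $\Sigma'$ has a second preimage, with data $(\tilde u,\tilde v)\neq(u,v)$.
After interchanging the two preimages if necessary, there are two cases.
\begin{itemize}
\item $v=\tilde v$ and $u>\tilde u$. By \eqref{touch},
$\max J(v)\geq\min I(u)\geq\max I(\tilde u)+2>\min J(v)$, so $v$ appears at least twice in
$\mu'$. Then $\|\Sigma'\|\geq au+\tilde u+2v\geq4\tau+5-2\delta$ by \eqref{est}.
\item $v<\tilde v$. Then $b\geq1$ and $u>\tau$. By \eqref{touch},
$\max I(\tilde u)\geq\min J(\tilde v)-1>\max J(v)\geq\min I(u)$, so $a\geq2$. Then
$\|\Sigma'\|\geq au+2v\geq4\tau+6-2\delta$ by \eqref{est}.
\end{itemize}
In both cases $N=\|\Sigma'\|-\tau\geq3\tau+5-2\delta$, contrary to the hypothesis.

(ii) By \eqref{sizes} we have $N-3\tau+2\delta=2k-3n-m-\lfloor\delta'^2/4\rfloor$, so (i)
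applies whenever $2k\leq3n+4$. Otherwise take the component with $m=0$ and
$\delta=1-\epsilon$. It has $\tau\geq1$, and $s=N-(3\tau+5-2\delta)\geq0$. Put
$p=\tau+2-\delta\geq1$, and let $1^s$ stand for $s$ parts equal to $1$. The bi-partitions
\[
\bigl((p,p,1^s),(\tau+1)\bigr)\quad\text{and}\quad\bigl((p+1,p,1^s),(\tau)\bigr)
\]
have size $N$, with $j_0=0$ and $j_0=1$ respectively. Both are sent by $\theta_{\max}$ to
$((\tau+1,\tau),(p,p,1^s))$. So $\oth\neq\theta_{\max}$ by Lemma~\ref{max}.
\end{proof}

\section{Unitary Dual Pairs}

\subsection{The operator identity}
In this section $(G,G')=(\rmU_r,\rmU_{r'})$, and $V,V'$ are Hermitian spaces over
$E=\mathbb F_{q^2}$ whose forms are linear in the first variable. Lines, ranks and tensor
products are taken over $E$. Fix $\iota\in E^\times$ with $\bar\iota=-\iota$, and give $\bbW$
the symplectic form
$\langle x\otimes x',y\otimes y'\rangle=\tr_{E/\Fq}(\iota(x,y)(x',y'))$.
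We use the Weil representation of \cite{Ger}, whose character is
$\omega(g)=(-1)^{rr'}(-q)^{\dim_E\ker(g-1)}$, the kernel being taken in $\bbW$.
Thus $\gamma=(-1)^{r'}$ on $R_G$. The definitions of $c$, $C_G$ and $D_G$, the description of
the image of $P_L$, and Lemma~\ref{weyl} are unchanged. We put
\[
K_G=q^{-r}\Bigl(C_G+\frac{(-1)^{r'}}{q+1}\Bigr),
\]
define $K_{G'}$ symmetrically, and write $\kappa$ for their eigenvalues as before.

\begin{prop}\label{casimirU}
We have $K_{G'}+q^{-1}K_G=q^{r'-r-1}\bigl(1+(q^2-1)D_G\bigr)$.
\end{prop}
\begin{proof}
For $i,j\in\{0,1\}$, let $S_{ij}$ be the sum of $T(z)$ over the non-zero pure tensors
$z=x\otimes x'$ with $x$ of type $i$ and $x'$ of type $j$, where $0$ means isotropic and $1$
means anisotropic. Let $\ell_0,\ell_1$ count the lines of each type in $V$. Then
$q^{2r'}D_G=\ell_0+S_{00}+S_{01}$.

The elements $g\in R_G$ with $(g-1)V=Ex$ are the maps $u\mapsto u+b^{-1}(u,x)x$ with
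$b\in E^\times$ and $b+\bar b=-(x,x)$. Choose $x^*$ with $(x^*,x)=1$. For $z=x\otimes x'$ we
can take $y_z=x^*\otimes bx'$, and then $\langle z,y_z\rangle=\iota(\bar b-b)(x',x')$.
As $b$ varies, $\iota(\bar b-b)$ runs once through $\Fq^\times$ if $x$ is isotropic, and once
through $\Fq$ otherwise. So $|R_G|=(q-1)\ell_0+q\ell_1$, and Lemma~\ref{weyl} gives
\begin{align*}
q^{r'}C_G&=|R_G|+(q-1)S_{00}-S_{01}+qS_{10},\\
q^{r}C_{G'}&=|R_{G'}|+(q-1)S_{00}-S_{10}+qS_{01}.
\end{align*}
Therefore
\[
q^{r'}C_G+q^{r+1}C_{G'}=|R_G|+q|R_{G'}|+(q^2-1)\bigl(q^{2r'}D_G-\ell_0\bigr).
\]
Counting the zeros of a Hermitian form, we have
\[
1+(q^2-1)\ell_0=q^{2r-1}+(-1)^r(q-1)q^{r-1},\qquad
|R_G|=q^{2r-1}-\frac{(-1)^rq^{r-1}+1}{q+1}.
\]
Hence
\[
|R_G|+q|R_{G'}|-(q^2-1)\ell_0=q^{2r'}-\frac{(-1)^{r'}q^{r'}+(-1)^rq^{r+1}}{q+1}.
\]
Substitute this and divide by $q^{r+r'+1}$.
\end{proof}

\subsection{The correspondence $\teta$}
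Proposition~\ref{known} holds for unitary dual pairs, and the correspondence $\uth$ of
\cite{PanU} is again $\theta_0$ for $\tau\geq0$, extended by symmetry.

\begin{thm}\label{unitary}
Assertions {\rm(i)--(iii)} of Theorem~\ref{main}, and Corollary~\ref{unique}, hold for every
dual pair $(\rmU_r,\rmU_{r'})$.
\end{thm}
\begin{proof}
Fix a component $\grb$. As in Corollary~\ref{ineq}, the projections vanish at first
occurrence. So \eqref{first} and Proposition~\ref{casimirU} give
\begin{align*}
\kappa(\rho_\grb(\lambda,\mu))+q^{-1}\kappa(\rho'_\grb(\mu,\lambda^-))&=a\,q^{2\lambda_1},\\
\kappa(\rho'_\grb(\lambda,\mu))+q^{-1}\kappa(\rho_\grb(\mu,\lambda^-))&=a'q^{2\lambda_1},
\end{align*}
where $a,a'$ are powers of $q$ which depend only on $\grb$. The argument of
Proposition~\ref{formula} shows that these equations have only one solution, namely
\[
\kappa(\rho_\grb(\lambda,\mu))
=\sum_{i\geq1}\bigl(aq^2\cdot q^{2(\lambda_i-i)}-a'q\cdot q^{2(\mu_i-i)}\bigr),
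\]
together with the same formula for $\rho'_\grb$ with $a,a'$ interchanged. Thus
Lemma~\ref{min} applies with $Q=q^2$. The proofs of Theorem~\ref{main}(i)--(iii) and of
Corollary~\ref{unique} use nothing else about $\kappa$.
\end{proof}

\end{document}
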